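\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\ch}{{\rm char}}
\newcommand{\setmin}{\smallsetminus}

\begin{document}

\title[Local conditions on ample fields]{Local conditions on ample fields\\ and definable subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over an ample field every simple rational point of a variety
of positive dimension is a limit of other rational points, simultaneously for
any finite collection of valuations, absolute values and orderings.
It follows that a perfect ample field has no existentially definable proper
infinite subfield even when all its nontrivial valuations and orderings are added
to the language. In contrast, we show that every subset of every field is
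universally definable in some perfect ample field.
\end{abstract}

\maketitle

\section*{Introduction}

A field $K$ is {\em ample}, or {\em large}, if each $K$-curve with a simple
$K$-point has infinitely many $K$-points. Equivalently, $K$ is existentially
closed in $K((t))$, see \cite[Proposition 1.1]{Pop}.
Fehm \cite{Fehm} showed that these points are spread out algebraically:
their images under a separable rational function do not concentrate in a proper
subfield. He deduced that a perfect ample field has no existentially definable
proper infinite subfield.

One can also ask where the points lie with respect to a valuation of $K$.
If the valuation is Henselian, the implicit function theorem gives the answer.
If $K$ is pseudo algebraically closed, the rational points are dense for every
nontrivial valuation, by a theorem of Koll\'ar \cite{Kollar}.
For fields of totally $S$-adic numbers one has the approximation theorem of
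Moret-Bailly \cite{MB}. In each case the hypothesis is much stronger than
ampleness. In the model theory of topological differential fields, a topological
form of ampleness is likewise imposed as a separate hypothesis, see \cite{GP}.

We show that near a given rational point, ampleness alone suffices.
For a $K$-variety $V$, the {\em local topology} on $V(K)$ is the topology
generated by the Zariski topology together with the topologies of all nontrivial
valuations, all nontrivial absolute values and all orderings of $K$.

\begin{Theorem}\label{main}
Let $K$ be an ample field, $V$ a $K$-variety, and $U\subseteq V(K)$ a set that is
open in the local topology and contains a simple point of $V$.
\begin{enumerate}
\item[(a)] $U$ is Zariski dense in $V$.
\item[(b)] If $V$ is a curve and $\varphi$ is a separable dominant $K$-rational map
from $V$ to a curve in $\mathbb{A}^n$, then
$$
 |\varphi(U)\setmin\mathbb{A}^n(K_0)|=|K|
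$$
for every proper subfield $K_0$ of $K$.
\end{enumerate}
\end{Theorem}

The case $U=V(K)$ of (b) is the main theorem of \cite{Fehm}.
We prove Theorem~\ref{main} in Section~\ref{sec1}. The idea is to produce many
rational points at once, related in such a way that each valuation finds at most
one of them far from the given point. We deduce that $K$ is existentially closed
in $K((t))$ as a valued and ordered field, and we obtain a weak form of
Moret-Bailly's theorem inside any ample algebraic extension.

Section~\ref{sec2} determines how far Fehm's theorem on definable subfields extends.
It survives the addition of valuations and orderings to the language
(Corollary~\ref{exist}). It fails completely for universal formulas, which can
define an arbitrary set (Theorem~\ref{univ}).

The arguments are elementary, and the results fall short of the principal open
problems of the subject. They do not decide whether $\mathbb{Q}^{\rm ab}$ is ample,
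whether an infinite field with finitely generated absolute Galois group is ample
(see \cite{BF} for both), or what the definable subsets of $\mathbb{F}_q((t))$ are.

\section*{Notation}

Varieties and curves are geometrically integral. We write $\tilde{K}$ for an
algebraic closure of $K$. Valuations may have any rank.
A {\em V-topology} is the topology of a nontrivial valuation or absolute value;
the topology of an ordering is of this kind. A set is {\em bounded} if it lies in
a ball. We use the approximation theorem \cite[Theorem 4.1]{PZ}: if
$\tau_1,\dots,\tau_r$ are distinct V-topologies on a field and $W_i$ is a non-empty
$\tau_i$-open set for each $i$, then $W_1\cap\dots\cap W_r\neq\emptyset$.

\section{Rational points near a given point}\label{sec1}

In the first two lemmas, $C$ is a smooth projective curve over a field $F$,
$a\in C(F)$, and $f\in F(C)$ has polar divisor $na$, where $n\geq1$ is not divisible
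by $\ch(F)$. Such an $f$ exists by the Riemann--Roch theorem.

\begin{Lemma}\label{translates}
Let $K\supseteq F$ be ample and $c_1,\dots,c_m\in K$.
Then for infinitely many $T\in K$ there are $P_1,\dots,P_m\in C(K)\setmin\{a\}$ with
$f(P_i)=T+c_i$ for all $i$.
\end{Lemma}

\begin{proof}
A power series with constant term $1$ is an $n$-th power. We can therefore identify
the completed local ring of $C$ at $a$ with $F[[u]]$ in such a way that
$f=\alpha u^{-n}$, with $\alpha\in F^\times$. The substitution
$$
 u\mapsto t\,(1+\alpha^{-1}c_it^n)^{-1/n}
$$
defines a $K((t))$-point of the affine curve $C\setmin\{a\}$ at which $f$ takes the
value $\alpha t^{-n}+c_i$. So the required equations have a solution in $K((t))$ with
$T=\alpha t^{-n}\notin K$. By existential closedness they have a solution in $K$ with
$T$ outside any prescribed finite set.
\end{proof}

\begin{Lemma}\label{near}
Let $\Omega\supseteq F$ be a field with a V-topology, and let $U$ be a neighbourhood
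of $a$ in $C(\Omega)$. Then $f(C(\Omega)\setmin U)$ is bounded.
\end{Lemma}

\begin{proof}
Choose an affine open $C_0\ni a$ with coordinate functions vanishing at $a$, and let
$g$ be one of them. Put $z=1/f$. As $a$ is the only zero of $z$, the local ring
$\mathcal{O}_{C,a}$ is free of rank $n$ over $F[z]_{(z)}$, and $g$ is nilpotent
modulo $z$. The characteristic polynomial of $g$ thus gives an identity
$$
 g^n+b_1(z)g^{n-1}+\dots+b_n(z)=0
$$
with rational functions $b_j$ that vanish at $0$.
Suppose $f(P)$ lies outside a sufficiently large ball. Then $P\in C_0$, because $f$
takes only finitely many values on $C\setmin C_0$. Moreover all $b_j(z(P))$ are as
small as we wish, and hence so is $g(P)$. Applying this to each coordinate function
gives $P\in U$.
\end{proof}

\begin{Lemma}\label{apart}
Let $\tau_1,\dots,\tau_r$ be V-topologies on a field $F$, and let $B_k\subseteq F$ be
$\tau_k$-bounded. For every $m$ there are $c_1,\dots,c_m\in F$ with
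$c_i-c_j\notin B_1\cup\dots\cup B_r$ whenever $i\neq j$.
\end{Lemma}

\begin{proof}
We may assume that the $\tau_k$ are distinct and that $B_k=-B_k$.
Given $c_1,\dots,c_{i-1}$, the set $\bigcup_{j<i}(c_j+B_k)$ is $\tau_k$-bounded, so its
complement has non-empty $\tau_k$-interior. The approximation theorem provides an
element $c_i$ in all these complements.
\end{proof}

We also need a standard way of passing to curves.

\begin{Lemma}\label{curve}
Let $V$ be a variety of positive dimension over an infinite field $K$, let
$a\in V(K)$ be simple, and let $Z\subsetneq V$ be closed.
Then there is a smooth locally closed $K$-curve in $V$ that contains $a$ and is not
contained in $Z$.
\end{Lemma}

\begin{proof}
After shrinking $V$ there is an \'etale map $\pi\colon V\to\mathbb{A}^d$ with
$\pi(a)=0$. Since $K$ is infinite, some $K$-line $\ell$ through $0$ is not contained
in the closure of $\pi(Z)$. Take the connected component of $\pi^{-1}(\ell)$ through
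$a$. It is smooth and has a $K$-point, so it is geometrically integral.
It dominates $\ell$, so it does not lie in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $a\in U$ be simple. By Lemma~\ref{curve} it suffices to show that $U$ is
infinite when $V$ is a smooth curve. Let $C$ be its smooth projective model.
There are V-topologies $\tau_1,\dots,\tau_r$ on $K$, $\tau_k$-neighbourhoods $U_k$ of
$a$ in $C(K)$, and a finite set $Z$, such that
$$
 (U_1\cap\dots\cap U_r)\setmin Z\subseteq U.
$$
Choose $f$ as above, with $F=K$. By Lemma~\ref{near} the set $B_k=f(C(K)\setmin U_k)$
is $\tau_k$-bounded, and hence so is $B_k-B_k$.
By Lemma~\ref{apart} there are $c_1,\dots,c_{r+1}\in K$ whose pairwise differences
lie in none of the sets $B_k-B_k$.

Let $T$ and $P_1,\dots,P_{r+1}$ be as in Lemma~\ref{translates}.
If $P_i$ and $P_j$ both lie outside $U_k$, then
$c_i-c_j=f(P_i)-f(P_j)\in B_k-B_k$, so $i=j$.
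Each of the $r$ sets $U_k$ therefore misses $P_i$ for at most one of the $r+1$
indices, and some $P_i$ lies in all of them.
There are infinitely many choices for $T$, and $f(P_i)=T+c_i$.
Hence $U_1\cap\dots\cap U_r$ is infinite, and so is $U$.

(b) We use an additive variant of the argument of Koenigsmann \cite{Koenigsmann} on
which \cite{Fehm} is based. Some coordinate of $\varphi$ has non-zero differential,
so we may assume that $\varphi$ is a rational function with $d\varphi\neq0$.
By (a) we may shrink $V$ so that $\varphi\colon V\to\mathbb{A}^1$ is \'etale and $U$
is still non-empty. Put $X=\varphi(U)$. For $x_0=\varphi(b)$ with $b\in U$, put
$$
 D=\left\{\frac{1}{x-x_0}: x\in X,\ x\neq x_0\right\}.
$$

We claim that $D-D=K$. Let $c\in K$ and $\psi=\varphi-x_0$. The subscheme
$$
 \{(P,Q)\in V\times V:\ \psi(Q)\,(1+c\,\psi(P))=\psi(P)\}
$$
contains $(b,b)$ and is \'etale over the first factor there. Its component through
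$(b,b)$ is thus a $K$-curve with a simple $K$-point, on which $\psi(P)$ is not
constant. By (a) it has a point $(P,Q)\in U\times U$ with $\psi(P)\neq0$.
Then $\psi(Q)\neq0$ and $1/\psi(Q)-1/\psi(P)=c$, which proves the claim.

In particular $|X|=|K|$, and we are done if $X\cap K_0=\emptyset$.
Otherwise choose $x_0\in X\cap K_0$. The quotient $K/K_0$ of additive groups is a
non-zero $K_0$-vector space, and $K$ is infinite, so $|K/K_0|=|K|$.
By the claim, the image of $D$ in $K/K_0$ has cardinality $|K|$ as well.
Since $x_0\in K_0$, we get $|X\setmin K_0|=|D\setmin K_0|=|K|$.
\end{proof}

We give two consequences. Let $\mathcal{L}_K$ be the language of rings with a
predicate for the ring $\mathcal{O}_v$ of each nontrivial valuation $v$ of $K$, and a
predicate for the positive cone of each ordering of $K$.
We make $K((t))$ an $\mathcal{L}_K$-structure extending $K$ by composing with the
$t$-adic place. Thus a series with leading term $\alpha t^e$ lies in $\mathcal{O}_v$ if
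and only if $e>0$, or $e=0$ and $\alpha\in\mathcal{O}_v$. It is positive if and only if
$\alpha>0$.

\begin{Corollary}\label{ec}
An ample field $K$ is existentially closed in $K((t))$ as an $\mathcal{L}_K$-structure.
\end{Corollary}

\begin{proof}
Let $\mathbf{x}\in K((t))^d$ satisfy a quantifier free formula with parameters in $K$,
and let $g_1,\dots,g_s$ be the polynomials occurring in it. The truth of the formula
depends only on which $g_j(\mathbf{x})$ vanish and on the leading terms of the others.

By Greenberg's theorem \cite{Greenberg}, a solution in $K[[t]]$ of a system of
polynomial equations over $K[t]$ can be approximated to any order by solutions in the
henselization of $K[t]_{(t)}$. After clearing powers of $t$, we may therefore assume
that $\mathbf{x}$ is algebraic over $K(t)$. Substituting $t^2$ for $t$ in $\mathbf{x}$,
we may also assume that each non-zero $g_j(\mathbf{x})$ has the form $t^{2e_j}h_j$
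with $h_j\in K[[t]]^\times$.

Now $K(t,\mathbf{x})$ is the function field of a $K$-curve, and the $t$-adic place
defines a simple $K$-point $a$ on its normalization. By Theorem~\ref{main}(a) there is
a $K$-point $P$ at which $t$, $\mathbf{x}$ and the $h_j$ are regular and $t(P)\neq0$,
and which is as close to $a$ as we wish for the finitely many valuations and orderings
in the formula. Then $h_j(P)$ has the same values and signs as $h_j(a)$, while $t(P)^2$
is positive and arbitrarily small. Hence $g_j(\mathbf{x}(P))$ satisfies the same
relevant predicates as $g_j(\mathbf{x})$, and $\mathbf{x}(P)\in K^d$ satisfies the formula.
\end{proof}

The proof of Theorem~\ref{main} also controls most conjugates of a point at once.
Over the fields considered in \cite{MB} one can control all of them.

\begin{Corollary}\label{conjugates}
Let $K$ be an ample algebraic extension of a field $F$, let $C$ be a smooth projective
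$F$-curve, and let $a\in C(F)$. For $k=1,\dots,r$ let $U_k\subseteq C(\tilde{F})$ be a
neighbourhood of $a$ for some V-topology of $\tilde{F}$.
Then for every $\delta>0$ there are infinitely many $P\in C(K)$ such that a proportion
of at least $1-\delta$ of the $F$-conjugates of $P$ lies in $U_1\cap\dots\cap U_r$.
\end{Corollary}

\begin{proof}
Take $m>r/\delta$, choose $f$ over $F$, and put $B_k=f(C(\tilde{F})\setmin U_k)$.
A nontrivial valuation or absolute value of $\tilde{F}$ is nontrivial on $F$, and the
values of $F$ are cofinal. Lemmas~\ref{near} and~\ref{apart} therefore give
$c_1,\dots,c_m\in F$ whose pairwise differences avoid all $B_k-B_k$.

Let $T$ and $P_1,\dots,P_m$ be as in Lemma~\ref{translates}. For an $F$-embedding
$\sigma$ of $F(P_1,\dots,P_m)$ into $\tilde{F}$ we have $f(\sigma P_i)=\sigma T+c_i$.
As before, $\sigma P_i\notin U_1\cap\dots\cap U_r$ for at most $r$ indices $i$.
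Averaging over $\sigma$ gives an index $i$ for which this happens for a proportion of at
most $r/m$ of the embeddings. Now let $T$ vary.
\end{proof}

\section{Definable subsets}\label{sec2}

Henselian fields of characteristic zero have no definable proper infinite subfields
\cite{JK}. For a general perfect ample field, \cite{Fehm} excludes subfields defined by
existential formulas in the language of rings. Theorem~\ref{main} allows the much larger
language $\mathcal{L}_K$.

\begin{Corollary}\label{exist}
Let $K$ be a perfect ample field, and let $X\subseteq K$ be an infinite set defined by an
existential $\mathcal{L}_K$-formula with parameters.
Then $|X\setmin K_0|=|K|$ for every proper subfield $K_0$ of $K$.
In particular, no proper infinite subfield of $K$ is defined by such a formula.
\end{Corollary}

\begin{proof}
Write $X$ as the image, under a coordinate projection $\pi$, of a quantifier free
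definable subset of $K^d$. Partition $\mathbb{A}^d$ according to which of the polynomials
in the formula vanish. On the $K$-points of each piece, the truth value of the formula is
locally constant for the local topology. So there are a locally closed
$W\subseteq\mathbb{A}^d$ and an open $U\subseteq W(K)$ such that $\pi(U)$ is an infinite
subset of $X$.

Replace $W$ by a minimal reduced closed subscheme $W'$ for which $\pi(U\cap W'(K))$ is
infinite. Then $W$ is irreducible and $\pi$ is not constant on it. Since $K$ is perfect,
the non-smooth locus of $W$ is a proper closed subset. By minimality $U$ contains a smooth
point $a$ of $W$, and so $W$ is a variety.

Apply Lemma~\ref{curve} with $Z$ the fibre of $\pi$ through $a$. We get a smooth curve
$C\subseteq W$ through $a$ on which $\pi$ is not constant. As $K$ is perfect,
$\pi|_C=\varphi^q$, where $\varphi$ is separable and $q$ is $1$ or a power of $\ch(K)$.
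The map $x\mapsto x^q$ is an automorphism of $K$. It remains to apply
Theorem~\ref{main}(b) to $U\cap C(K)$, $\varphi$ and the proper subfield $K_0^{1/q}$.
\end{proof}

It is observed in \cite{Fehm} that $\mathbb{Q}$ is definable in the ample field
$\mathbb{Q}((X,Y))$. We now show that universal formulas suffice for such examples, and
that ampleness puts no restriction on the sets they define. The construction adjoins
generic points of curves while keeping other curves free of points, in the manner of the
curve-excluding fields of Johnson and Ye \cite{JY}.

\begin{Theorem}\label{univ}
Let $F$ be a field and $S$ an arbitrary subset of $F$. Then there are a perfect ample field
$K\supseteq F$ and a polynomial $G\in K[X,Y,Z]$ such that
$$
 S=\{x\in K:\ G(x,y,z)\neq0\mbox{ for all }y,z\in K\}.
$$
In particular, every field is a universally definable proper subfield of a perfect ample field.
\end{Theorem}

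\begin{proof}
Let $n=3$ if $\ch(F)=2$, and $n=2$ otherwise. Let $s,u_0,\dots,u_{10}$ be algebraically
independent over $F$, and let $K_0$ be the perfect hull of $F(s,u_0,\dots,u_{10})$. Put
$$
 G=Y^n-s\,(Z^n-u_0-X)\prod_{i=1}^{10}(Z^n-u_i).
$$
Let $x$ lie in a perfect field $L\supseteq K_0$. Then $G(x,Y,Z)$ is absolutely irreducible,
because $G(x,0,Z)$ has a simple root. Let $C_x$ be the smooth projective model of the curve
it defines. This is a cover of degree $n$ of the $Z$-line, unramified at infinity.

Call $x$ {\em regular} if $u_0+x\notin\{0,u_1,\dots,u_{10}\}$; every $x\in F$ is regular.
For regular $x$, the affine curve is smooth, and the branch locus $B_x$ consists of the
$11n$ roots of $G(x,0,Z)$. The genus of $C_x$ is then $g=(n-1)(11n-2)/2$.
For all other $x$ there are fewer branch points, and the genus is smaller.

Call a perfect field $L\supseteq K_0$ {\em admissible} if $C_c(L)=\emptyset$ for all $c\in S$.

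\medskip\noindent
{\em Claim 1. $K_0$ is admissible.}
Let $v$ be the $s$-adic valuation, with $v(s)=1$. Its value group $\Gamma$ is $\mathbb{Z}$ or
$\mathbb{Z}[1/p]$ with $p=\ch(F)\neq n$, so $1\notin n\Gamma$. Let $c\in S$.
None of $u_0+c,u_1,\dots,u_{10}$ is an $n$-th power in the residue field.
So for $z\in K_0$, each of the eleven factors $z^n-u_0-c$ and $z^n-u_i$ has value
$n\min(v(z),0)$. Thus $G(c,y,z)=0$ would give $nv(y)\in1+n\Gamma$, which is impossible.
The points at infinity require an $n$-th root of $s$, so they are not rational either.

\medskip\noindent
{\em Claim 2. If $L$ is admissible and $x\in L\setmin S$, then the perfect hull of $L(C_x)$
is admissible.}
Suppose that $C_c$, with $c\in S$, has a point over this field. Since $C_c(L)=\emptyset$,
the point gives a non-constant morphism from a Frobenius twist of $C_x$ to $C_c$.
Factoring out its inseparable part, we obtain a separable morphism $C_x^{(q)}\to C_c$,
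where $q\in p^{\mathbb{Z}}$ in characteristic $p$ and $q=1$ in characteristic zero.
The source has genus at most $g$, and the target has genus $g\geq2$.
By the Riemann--Hurwitz formula, $x$ is regular and the morphism is an isomorphism.

Over $\tilde{L}$, the function field of $C_c$ has only one rational subfield of index $n$.
Indeed, $n$ is prime, so two different ones would generate it, and Castelnuovo's inequality
would give $g\leq(n-1)^2$. Hence there is a M\"obius transformation $\gamma$ that maps
$\{b^q:b\in B_x\}$ onto $B_c$.

Choose an $n$-th root $w_i$ of $u_i$ for $1\leq i\leq10$. At most $n\leq3$ of the points
$\gamma(w_i^q)$ are $n$-th roots of $u_0+c$. So for at least seven indices $i$ we have
$$
 \gamma(w_i^q)=\zeta_iw_{j(i)},\qquad \zeta_i^n=1,\quad 1\leq j(i)\leq10 .
$$
Three of these equations determine $\gamma$. So $\gamma$ is defined over the algebraic closure
$E$ of the field generated by at most six of $u_1,\dots,u_{10}$ over the prime field.
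Choose one of the seven indices $i$ such that $u_i$ is not among these six.
Then $\gamma(w_i^q)$ is transcendental over $E$ and algebraic over $E(u_i)$, which forces
$j(i)=i$. As $w_i$ is transcendental over $E$, the equation $\gamma(w_i^q)=\zeta_iw_i$ shows
that $q=1$ and that $\gamma$ is multiplication by $\zeta_i$.
The set $B_x$ is stable under this map. Therefore $B_x=B_c$, and so $x=c$.
This contradicts $x\notin S$.

\medskip\noindent
{\em Claim 3. If $L$ is admissible, then so is the perfect hull of $L((t))$.}
This field has an $L$-rational place, and the curves $C_c$ are projective.

\medskip
The union of a chain of admissible fields is admissible. Given an admissible field $K_j$,
apply Claim~2 transfinitely, once for each $x\in K_j\setmin S$, and then apply Claim~3.
This gives an admissible field $K_{j+1}\supseteq K_j((t))$ in which $G(x,Y,Z)$ has a zero for
every $x\in K_j\setmin S$. Put $K=\bigcup_{j\geq0}K_j$.

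The field $K$ is perfect. A $K$-curve with a simple $K$-point is defined, together with the
point, over some $K_j$. By Hensel's lemma it has infinitely many points over $K_j((t))$.
So $K$ is ample. Finally, $G(x,Y,Z)$ has a zero in $K^2$ for every $x\in K\setmin S$ by
construction, and for no $x\in S$ because $K$ is admissible.
\end{proof}

\end{document}
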